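# Merge Resolution Is a Frege System in Disguise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merge Resolution (MRes) refutes quantified Boolean formulas (QBFs) by resolving clauses that are annotated with partial strategies. It is regarded as a weak calculus, and exponential lower bounds for it are known. We determine its exact strength up to a trivial padding of the input, and find that it has the power of a Frege system.

The padding has linear size, adds two universal variables, and depends only on the quantifier prefix. On padded formulas, MRes is *polynomially equivalent to QBF Frege over branching programs*. With one universal variable this is impossible. If weakening is allowed, there is *one fixed true QBF* whose conjunction with a propositional formula, on disjoint variables, raises MRes from resolution to Frege over branching programs.

It follows that padded MRes p-simulates Frege+∀red and long-distance resolution, and that MRes has no feasible interpolation unless Blum integers are easy to factor. A superpolynomial lower bound on padded formulas exists if and only if PSPACE ⊄ L/poly or Frege over branching programs is not polynomially bounded.

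## 1 Introduction

Proof systems for QBFs fall roughly into two groups. The *resolution calculi* model solvers. They include the reduction-based systems QRes, QURes, LD-QRes and LQU⁺-Res [1, 3, 20] and the expansion-based systems ∀Exp+Res, IR and IRM [8, 19]. All of them have exponential lower bounds and feasible interpolation [9]. The *Frege systems*, such as Frege+∀red, are far stronger, and a superpolynomial lower bound for them would settle a major problem in circuit complexity or in propositional proof complexity [7].

*Merge Resolution* was introduced by Beyersdorff, Blinkhorn and Mahajan [5] as a member of the first group. Each line holds a clause and, for every universal variable, a branching program called a merge map. An isomorphism test on merge maps permits sound resolution steps that LD-QRes forbids.

Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood [6] proved the first QBF-specific lower bounds for MRes. They observed that strategy extraction leads to general branching programs, for which no exponential bounds are known, and argued combinatorially instead. Mahajan and Sood [22] showed that small changes to a hard formula can make it easy. They deduced that neither LQU⁺-Res nor IRM simulates MRes and that MRes is not closed under restrictions, and they advocated the version with weakening, which we call MResW. Chede and Shukla [14] studied other representations of strategies. From above, extended Frege+∀red p-simulates MRes [15] and MResW [22].

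These results leave open how much reasoning merge maps can support. We answer this question. Let BP-Frege be the Frege system whose atoms are branching programs. It is a Hilbert-style variant of the logspace system eLDT [12, 17], and it contains Frege.

**(A) The strength of MRes.** For a QBF Φ in $n$ variables, $\mathrm{pad}(\Phi)$ adds $O(n)$ clauses of width at most three and $O(n)$ variables, of which two are universal. The additions depend only on the prefix. After unit propagation they just define copies of variables and one XOR gate.

1. MRes refutations of $\mathrm{pad}(\Phi)$ and BP-Frege+∀red refutations of Φ translate into each other in polynomial time (Theorem 3.2).
2. Two universal variables are necessary. On formulas with one universal variable, ∀Exp+Res p-simulates even MResW (Theorem 4.3).

**(B) A fixed gadget for MResW.** There is a true QBF $\Gamma^*$ with 14 variables such that, for every CNF φ on other variables $X$, MResW refutations of $(\exists X.\varphi)\wedge\Gamma^*$ and BP-Frege proofs of ¬φ translate into each other in polynomial time. Theorem 3.3 proves this and its extension to all QBFs.

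**(C) Consequences.**

1. BP-Frege+∀red is the weakest system that p-simulates MRes and gains nothing from the padding. Padded MRes p-simulates LQU⁺-Res and LD-QRes, and all hard formulas of [6] become easy (Theorem 4.1).
2. The padded pigeonhole principle is easy for MRes and hard for all seven calculi listed above (Theorem 4.2).
3. Unlike those calculi, MRes has no feasible interpolation, assuming factoring is hard (Theorem 4.4).
4. A lower bound that survives padding requires a lower bound for general branching programs or for BP-Frege (Theorem 4.5). For such bounds, the obstacle noted in [6] can be avoided only by proving a Frege lower bound.

Some padding is unavoidable, because MRes is resolution on propositional formulas. Our theorems are effective simulations in the sense of Pitassi and Santhanam [23], but of a very restricted kind. Their notion allows any polynomial-time transformation of the formula, which may even depend on the length of the simulated proof. Our padding sees neither the matrix nor the proof, and the simulations hold in both directions.

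The main idea is as follows. We turn a Frege proof into a chain of branching programs in which neighbours are equivalent for a local reason. We concatenate the chain into one program $M$ that outputs the parity of the first position evaluating to 0. Two universal variables both play $M$. Running them side by side derives that they agree. Running one of them a step ahead derives, from the clauses being refuted, that they disagree. The isomorphism test then lets us resolve these two conclusions.

This resembles the classical use of two one-way heads to compare consecutive blocks of a word (cf. [24]). Copies of variables were used in an effective simulation by Buss and Yolcu [13], and the idea of imitating weakening in MRes by changing the formula appears in [22]. For (B) we also use symmetry breaking on a path, in the spirit of Cole and Vishkin [16] and Linial [21].

**Organization of this paper.** Section 2 defines the proof systems and adapts some known facts. Section 3 proves the two equivalences, and Section 4 derives their consequences.

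## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and treat clauses as sets of literals. A derivation is *short* if it can be constructed in time polynomial in the size of the data at hand. *Translations* between proofs run in time polynomial in the sizes of the proof and the formula.

### 2.1 Quantified Boolean formulas

A QBF $\Phi=Q.\varphi$ consists of a linearly ordered quantifier prefix and a CNF matrix without tautological clauses. It is false exactly when the universal player has a winning strategy, that is, a way to choose each universal variable from the variables to its left so that φ is always falsified.

For QBFs Ψ and Γ on disjoint variables, $\Psi\wedge\Gamma$ has the prefix of Ψ followed by that of Γ, and the union of their matrices.

### 2.2 The Merge Resolution proof system

We follow [5, 6]. A *merge map* for a universal variable $u$ is a branching program with numbered instructions. It queries existential variables left of $u$ and has sinks labelled 0, 1 or ∗. It is *trivial* if it is the single sink ∗. Two maps are *isomorphic* if they differ only in numbering. A new instruction receives the number of the line that creates it.

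A line of MRes consists of a clause of existential literals and a merge map $M^u$ for each universal $u$. There are two rules.

- **Axiom.** For a clause $A$ of the matrix, derive its existential part. The map $M^u$ is 0 if $u\in A$, is 1 if $\bar u\in A$, and is trivial otherwise.
- **Resolution.** From lines with clauses $C_0\vee x$ and $C_1\vee\bar x$ and maps $M_0^u$ and $M_1^u$, derive $C_0\vee C_1$. For each $u$, use one of the following options.
  - If one of the two maps is trivial, keep the other.
  - If they are isomorphic, keep $M_0^u$.
  - If $x$ is left of $u$, *merge* them: take the union of their instructions and add a leading instruction that goes to $M^u_b$ when $x=b$.

MResW [5, 22] has two more rules. *Clause weakening* adds an existential literal whose negation is not in the clause. *Strategy weakening* replaces a trivial map by 0 or 1. A refutation derives the empty clause, and its size is its number of lines.

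### 2.3 Frege systems over branching programs

A *program* is 0, 1, or a term $x[P_0,P_1]$, where $x$ is a variable and $P_0,P_1$ are programs. The term means "if $x=0$ then $P_0$ else $P_1$". The *nodes* of $P$ are its distinct subterms, $|P|$ is their number, and programs are stored as dags. Equality of programs always means **syntactic** equality. We identify a variable $x$ with $x[0,1]$.

The *composition* $P[R_0,R_1]$ simultaneously replaces the constants 0 and 1 in $P$ by $R_0$ and $R_1$. It has at most $|P|+|R_0|+|R_1|$ nodes, and

$$P[R_0,R_1][S_0,S_1]=P\big[R_0[S_0,S_1],\,R_1[S_0,S_1]\big].$$

The *restriction* $P|_{x=b}$ recursively replaces each node $x[P_0,P_1]$ by $P_b$. Restriction commutes with composition.

*Formulas* are built from programs using ¬, ∧, ∨, with →, ↔, ⊕ as abbreviations. An occurrence of $P$ contributes $|P|$ to the size. Each formula $F$ has an equivalent program $⟦F⟧$ of linear size:

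$$⟦P⟧=P,\qquad ⟦\neg F⟧=⟦F⟧[1,0],\qquad ⟦F\wedge G⟧=⟦F⟧[0,⟦G⟧],\qquad ⟦F\vee G⟧=⟦F⟧[⟦G⟧,1].$$

**Definition 2.1.** *BP-Frege* has the axiom schemes of a fixed Frege system, modus ponens, and the *defining axioms*

$$x[P_0,P_1]\leftrightarrow(\neg x\wedge P_0)\vee(x\wedge P_1).$$

A *BP-Frege+∀red* refutation of $Q.\varphi$ derives 0 from the clauses of φ. As in [7], it may also infer $F|_{u=b}$ from $F$ when $u$ is universal and no variable queried in $F$ is right of $u$.

Allowing only variables and constants as atoms gives Frege and Frege+∀red.

**Lemma 2.2.** *The following have short BP-Frege proofs:*

1. $P[R_0,R_1]\leftrightarrow(\neg P\wedge R_0)\vee(P\wedge R_1)$;
2. $F\leftrightarrow⟦F⟧$;
3. $(x\leftrightarrow b)\to(F\leftrightarrow F|_{x=b})$.

*Moreover, let σ map variables to programs, and put $(x[P_0,P_1])^\sigma=\sigma(x)[P_0^\sigma,P_1^\sigma]$. Then a proof of $F$ translates into a proof of $F^\sigma$.*

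*Proof.* Prove (1) for each node of $P$, children first, from the defining axioms. Item (2) follows from (1) by induction on $F$. Prove (3) by induction on nodes and then on subformulas. Finally, applying σ to a proof preserves Frege axioms and modus ponens, and turns defining axioms into instances of (1). ∎

**Definition 2.3.** A *certificate* for $Q.\varphi$ consists of a program $h_u$ for each universal $u$, querying only variables left of $u$, and a BP-Frege proof of

$$\neg\Big(\varphi\wedge\bigwedge_u(u\leftrightarrow h_u)\Big).$$

It is *pure* if the $h_u$ query only existential variables.

The QBF $\widehat\Phi$ is obtained from Φ by inserting, immediately after each universal $u$, an existential variable $\hat u$, and adding the two clauses for $u\leftrightarrow\hat u$.

The next two lemmas adapt known arguments to branching programs. The first is the normal form of [7], which uses the decision lists of [1]. The second is the argument of Chew and Slivovsky [15].

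**Lemma 2.4.** *The following translate into one another: (i) BP-Frege+∀red refutations of Φ; (ii) certificates for Φ; (iii) pure certificates for $\widehat\Phi$.*

*Proof.* (i)⇒(ii). Let $G_1,\dots,G_k$ be, in order, the lines obtained by reducing $u$, and let $b_1,\dots,b_k$ be the constants used. Put

$$h_u=⟦G_1⟧\big[b_1,\ ⟦G_2⟧[b_2,\ \cdots ⟦G_k⟧[b_k,0]\cdots]\big].$$

Under the assumption $\varphi\wedge\bigwedge_u(u\leftrightarrow h_u)$, we derive all lines in order without reduction. Consider $G_i=F|_{u=b_i}$, where $F$ and $G_1,\dots,G_{i-1}$ are already derived. If $G_i$ is false, then $h_u$, and hence $u$, has value $b_i$. Then $F$ gives $G_i$. Lemma 2.2 makes this a short proof. The last line is 0, which refutes the assumption.

(ii)⇒(i). Let $u_1,\dots,u_k$ be the universal variables in prefix order. From φ derive $\bigvee_{i\le k}(u_i\oplus h_{u_i})$. Here $u_k$ is rightmost and occurs only as the first argument of the last disjunct. Reducing it with both constants yields $\bigvee_{i<k}(u_i\oplus h_{u_i})$. Repeat.

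(ii)⇒(iii). Substitute $\hat u$ for every $u$ in the programs and the proof, and use the clauses for $u\leftrightarrow\hat u$.

(iii)⇒(ii). Substitute $u$ for every $\hat u$. ∎

**Lemma 2.5.** *An MResW refutation of $Q.\varphi$ translates into a pure certificate. Hence BP-Frege+∀red p-simulates MResW.*

*Proof.* Read merge maps as programs, with ∗ read as 0. Isomorphic maps give equal programs. For each line, with clause $C$, we prove

$$\varphi\wedge\bigwedge_{u:\ M^u\text{ non-trivial}}(u\leftrightarrow M^u)\ \to\ C.$$

Axioms and weakenings are immediate. For a resolution step with pivot $x$, distinguish the cases $x=b$. If $M_b^u$ is non-trivial, then so is $M^u$, and as a program $M^u$ equals $M_b^u$ or $x[M_0^u,M_1^u]$. So the hypothesis of premise $b$ holds, and therefore its clause does. Its pivot literal is false, so $C$ follows. The last line gives the certificate. ∎

## 3 Simulations

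### 3.1 The padded formulas

**Definition 3.1.** The QBF $\Gamma_c$ has prefix $\forall y_1\dots y_c\,z_1\dots z_c\,\exists t$ and expresses $t\leftrightarrow(\vec y\ne\vec z)$. Its clauses are

- $\bar y_i\vee z_i\vee t$ and $y_i\vee\bar z_i\vee t$, for $i\in[c]$;
- $(\vec y=\vec a\wedge\vec z=\vec a)\to\bar t$, for $\vec a\in\{0,1\}^c$.

Put $\Gamma^*=\Gamma_6\wedge\exists s.(s)$.

For a QBF Ψ, form $\Psi^+$ by adding outermost existential variables $s_1,s_2,s_3$, an existential variable $x'$ immediately after each existential $x$ of Ψ, and the following clauses:

- the unit clause $s_1$;
- $s_i\vee\bar s_j$ and $s_i\vee\bar s_j\vee\ell$, for distinct $i,j\in[3]$ and each literal ℓ on a variable other than $s_1,s_2,s_3$;
- the *copy clause* $\bar s_1\vee\bar\ell\vee\ell'$, for each existential literal ℓ of Ψ, where $\ell'$ is the corresponding primed literal.

Finally, $\mathrm{pad}(\Phi)=(\widehat\Phi\wedge\Gamma_1)^+$.

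None of these operations changes the truth value of a QBF.

**Theorem 3.2.** *MRes refutations of $\mathrm{pad}(\Phi)$ and BP-Frege+∀red refutations of Φ translate into each other.*

**Theorem 3.3.** *MResW refutations of $\Psi\wedge\Gamma^*$ and pure certificates for Ψ translate into each other. In particular, these refutations correspond to BP-Frege proofs of ¬φ when $\Psi=\exists X.\varphi$, and to BP-Frege+∀red refutations of Φ when $\Psi=\widehat\Phi$.*

One direction of each theorem follows from Lemma 2.5 and the next lemma.

**Lemma 3.4.** *Let $c$ be fixed. A certificate for $\Psi^+$, $\Psi\wedge\Gamma_c$ or $\Psi\wedge\Gamma^*$ translates into a certificate for Ψ. Purity is preserved.*

*Proof.* For $\Psi^+$, substitute 1 for each $s_i$ and $x$ for each $x'$. The added clauses become trivially provable.

In the other cases, substitute 1 for $s$ and $⟦\bigvee_i y_i\oplus z_i⟧$ for $t$. This makes the gadget clauses provable. The rightmost universal variable $v$ of the gadget now occurs only in the conjunct $v\leftrightarrow h_v$, which we remove by substituting $h_v$ for $v$. Do this $2c$ times. ∎

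For the other direction, we first turn proofs into chains of programs (Section 3.2). We then introduce a notation that hides the bookkeeping of merge maps (Section 3.3). In this notation two universal variables can verify a chain, provided that a repeated query can be forced to receive the same answer (Section 3.4). The primed variables enforce this in Theorem 3.2. In Theorem 3.3, ten more universal variables do so (Section 3.5).

### 3.2 From proofs to chains

**Definition 3.5.** Write $P\sim_xQ$ if $P|_{x=0}=Q|_{x=0}$ and $P|_{x=1}=Q|_{x=1}$. A *chain* from $P_0$ to $P_m$ is a sequence $P_0\sim_{x_1}P_1\sim_{x_2}\dots\sim_{x_m}P_m$. Its size is $\sum_i|P_i|$.

Chains can be reversed and concatenated.

An *expression* is built from 0, 1 and placeholders by composition $e[e_0,e_1]$, as in the algebra of conditionals [4]. It defines both a Boolean function and an operation on programs. Since restriction commutes with composition,

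$$P\sim_xQ\quad\Longrightarrow\quad e(\dots,P,\dots)\sim_x e(\dots,Q,\dots).\tag{1}$$

So a chain can be applied inside an expression.

**Lemma 3.6.** *Fix expressions $e,e'$ in $k$ placeholders that define the same Boolean function. For all programs $P_1,\dots,P_k$ there is a short chain from $e(P_1,\dots,P_k)$ to $e'(P_1,\dots,P_k)$.*

*Proof.* We use induction on $k$. If $k=0$, both sides are the same constant. Otherwise write $P=P_1$ and $f(R)=e(R,P_2,\dots,P_k)$, and define $f'$ likewise from $e'$.

We first connect $P[f(0),f(1)]$ to $f(P)$. List the non-constant nodes of $P$ as $v_1,\dots,v_n$, children first. For $0\le i\le n$ and a node $v$, put

$$H_i(v)=\begin{cases}f(v)&\text{if }v\in\{0,1,v_1,\dots,v_i\},\\ x[H_i(v^0),H_i(v^1)]&\text{otherwise, where }v=x[v^0,v^1].\end{cases}$$

Then $H_0(P)=P[f(0),f(1)]$ and $H_n(P)=f(P)$. Also $|H_i(P)|\le\sum_v(1+|f(v)|)$.

Let $v_i=x[v^0,v^1]$. Since $v_i|_{x=b}=v^b|_{x=b}$, we have $f(v_i)|_{x=b}=f(v^b)|_{x=b}$. Hence

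$$H_{i-1}(v_i)=x[f(v^0),f(v^1)]\ \sim_x\ f(v_i)=H_i(v_i).$$

The maps $H_{i-1}$ and $H_i$ agree on earlier nodes, and (1) carries $\sim_x$ to later nodes. Thus $H_{i-1}(P)\sim_xH_i(P)$, and we have the required chain.

In the same way, connect $P[f'(0),f'(1)]$ to $f'(P)$. By induction there are short chains from $f(b)$ to $f'(b)$ for $b=0,1$, and we apply them inside $P[\cdot,\cdot]$. As $k$ is fixed, the total size is polynomial. ∎

**Lemma 3.7.** *A BP-Frege proof of $F$ translates into a chain from 1 to $⟦F⟧$ that uses only the variables of $F$.*

*Proof.* Substitute 0 for all other variables, and let $F_1,\dots,F_m=F$ be the resulting proof. The operation $P\cdot Q=P[0,Q]$ computes conjunction. It is syntactically associative and has unit 1. Put $G_0=1$ and $G_k=G_{k-1}\cdot⟦F_k⟧$. We connect $G_{k-1}$ to $G_k$.

If $F_k$ is a Frege axiom or a defining axiom, then $⟦F_k⟧$ is an instance of one of finitely many expressions that define the constant 1. Lemma 3.6 connects 1 to $⟦F_k⟧$, and we apply this chain inside $G_{k-1}\cdot(\ )$.

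If $F_k$ follows from $F_i$ and $\neg F_i\vee F_k$, put $P=⟦F_i⟧$ and $Q=⟦F_k⟧$. Up to the order of the two premises,

$$G_{k-1}=R_1\cdot P\cdot R_2\cdot P[1,Q]\cdot R_3$$

for some programs $R_1,R_2,R_3$. Appending the factor $Q$ does not change the Boolean function of this expression in five placeholders. So Lemma 3.6 applies.

We now have short chains from 1 to every $G_k$. Go from 1 to $G_m=G_{m-1}\cdot⟦F⟧$, and then take the first factor back from $G_{m-1}$ to 1. ∎

### 3.3 Schematic derivations

**Definition 3.8.** A *schematic line* for Ψ is a pair $(C\mid\vec P)$. Here $C$ is a set of existential literals, and $\vec P$ gives each universal $u$ a program $P_u$ over the existential variables left of $u$. The rules are as follows.

- **(Ax)** Derive $(C\mid\vec P)$ if, for some clause $A$ of the matrix, $C$ contains the existential part of $A$, and $P_u$ is the falsifying constant for each $u$ occurring in $A$. The other programs are arbitrary.
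- **(Taut)** Derive $(C\mid\vec P)$ if $C$ is tautological.
- **(Res)** From $(C_0\mid\vec P^0)$ and $(C_1\mid\vec P^1)$, with $C_0\subseteq C\cup\{x\}$ and $C_1\subseteq C\cup\{\bar x\}$ for an existential pivot $x$, derive $(C\mid\vec P)$. Each $u$ either *waits*, meaning $P_u=P_u^0=P_u^1$, or *moves*, meaning $P_u=x[P_u^0,P_u^1]$.

A derivation is *strict* if it has no tautological clause and no pivot occurs in the clause it is used to derive.

One point needs care when implementing these rules. Two merge maps that represent the same program need not be isomorphic, because they may share instructions differently. We therefore keep all maps in a canonical form.

**Lemma 3.9.**

1. *A strict schematic refutation of Ψ translates into an MResW refutation of $\Psi\wedge\exists s.(s)$.*
2. *Any schematic refutation of Ψ translates into an MRes refutation of $\Psi^+$.*

*Proof.* (1) For each $u$ and each node $P$ of a program given to $u$ in the refutation, we derive one *carrier* line. Its clause is $s$, its map for $u$ is denoted $\mu_u(P)$, and its other maps are trivial.

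For constant $P$, apply strategy weakening to the axiom $s$. For $P=x[P_0,P_1]$, weaken the carriers of $P_0$ and $P_1$ by $x$ and $\bar x$ respectively, and resolve on $x$, merging for $u$. Thus $\mu_u(P)$ consists of the instructions of $\mu_u(P_0)$ and $\mu_u(P_1)$ and one leading instruction. Every later merge of these two maps on $x$ is therefore isomorphic to $\mu_u(P)$.

Suppose a line has a map for $u$ that is trivial or isomorphic to $\mu_u(P)$. We can *install* $\mu_u(P)$ in it: weaken by $\bar s$ and resolve with the carrier, keeping the carrier's map. Nothing else in the line changes.

For each schematic line $(C\mid\vec P)$ we now derive the clause $C$ with the maps $\mu_u(P_u)$. For (Ax), take the axiom, weaken, and install. For (Res), weaken the premises to $C\vee x$ and $C\vee\bar x$, which strictness allows. Resolve, merging for exactly the variables that move, and install.

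(2) The added clauses imitate the steps just used. Let $j\in\{1,2\}$, and let $D$ mention neither $s_j$ nor $s_3$. We can weaken $D\vee\bar s_j$ by an existential literal ℓ by resolving with $s_j\vee\bar s_3\vee\ell$ and then with $s_3\vee\bar s_j$.

Carriers now have the clause $s_1\vee\bar s_2$. Those for constants are the axioms $s_1\vee\bar s_2\vee u$ and $s_1\vee\bar s_2\vee\bar u$. The others are built as before. To install a map in a line with clause $D\vee\bar s_1$, where $D$ mentions no $s_i$, resolve with the carrier and then with $s_2\vee\bar s_1$.

For each schematic line $(C\mid\vec P)$ with $C$ non-tautological, we derive $C'\vee\bar s_1$ with the maps $\mu_u(P_u)$. Here $C'$ is the primed version of $C$.

For (Ax), we may assume that $A$ has an existential literal, since otherwise its axiom line is already a refutation. Resolve each existential literal of $A$ with its copy clause, weaken, and install.

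For (Res), put $\ell_0=x$ and $\ell_1=\bar x$. For each $b$ we first derive $C'\vee\ell_b\vee\bar s_1$ with the maps $\mu_u(P^b_u)$. We use the copy clause $B=\bar s_1\vee\ell_b\vee\overline{\ell_b}{}'$.

- If $\overline{\ell_b}\in C$, then $B$ is a subclause of the target. Weaken it and install the maps.
- Otherwise $C\cup\{\ell_b\}$ is non-tautological, so premise $b$ has already been translated. If its clause contains $\ell_b'$, resolve with $B$ on $x'$. Then weaken.

Now resolve on $x$, merging for the variables that move, and install.

The last schematic line yields $\bar s_1$, which we resolve with $s_1$. ∎

### 3.4 The simulation with two universal variables

Fix a QBF Ψ with existential variables $X$ and clauses $A_1,\dots,A_q$. Fix a pure certificate for it, with programs $h=(h_u)$. All programs below are over $X$.

We work over $\Psi\wedge\Gamma_c$ for constant $c$. We write $(C\mid Y,Z\mid h)$ for a line that gives $Y$ to $y_1$, $Z$ to $z_1$, and $h$ to the universal variables of Ψ. Any further universal variables hold arbitrary fixed programs and wait, unless stated otherwise.

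Let $N_j=⟦\neg A_j[h]⟧$, where $A_j[h]$ is $A_j$ with each $u$ replaced by $h_u$. Define

$$E_{q+1}=0,\qquad E_j=N_j[E_{j+1},N_j],\qquad E=E_1.$$

The program $E$ finds the first falsified clause and then evaluates that clause again. The variables of Ψ can run through their programs only once, and they will do so during this second evaluation.

**Lemma 3.10.** *There is a short chain from 1 to $E$.*

*Proof.* Substituting $h_u$ for $u$ in the certificate gives a short proof of $\neg A_1[h]\vee(\dots\vee(\neg A_q[h]\vee0))$. Lemma 3.7 connects 1 to $N_1[\cdots N_q[0,1]\cdots,1]$. For $j=q,\dots,1$, replace $N_j[E_{j+1},1]$ by $N_j[E_{j+1},N_j]$, using Lemma 3.6 and (1). ∎

**Lemma 3.11.** *Let $D\in\{t,\bar t\}$, and suppose $(D\mid Y_b,Z_b\mid h)$ has been derived for $b=0,1$.*

1. *For every $P$, the line $(D\mid P[Y_0,Y_1],P[Z_0,Z_1]\mid h)$ has a short strict derivation from these two lines. The same holds with any pair $y_i,z_i$ in place of $y_1,z_1$.*
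2. *If $P\sim_xQ$, then $(D\mid P[Y_0,Y_1],Q[Z_0,Z_1]\mid h)$ has a short derivation from them.*

*Proof.* (1) Derive the line for each node of $P$, children first, letting both variables move.

(2) For $\beta\in\{0,1\}$, call nodes $p$ of $P$ and $p'$ of $Q$ *β-matched* if $p|_{x=\beta}=p'|_{x=\beta}$. A β-matched pair is of one of three kinds.

- **(a)** $p=x[p_0,p_1]$ and $(p_\beta,p')$ is β-matched, or the symmetric case for $p'$.
- **(b)** $p=v[p_0,p_1]$ and $p'=v[p'_0,p'_1]$ for a variable $v\ne x$, and both pairs $(p_b,p_b')$ are β-matched.
- **(c)** $p=p'$ is a constant.

Put $\ell_0=x$ and $\ell_1=\bar x$. By induction on $|p|+|p'|$, we derive

$$(D\vee\ell_\beta\mid p[Y_0,Y_1],\ p'[Z_0,Z_1]\mid h)$$

for every β-matched pair.

In case (c), this follows from a given line, used as both premises of (Res). In case (b), resolve on $v$ with $y_1$ and $z_1$ moving. In case (a), resolve on $x$ with only $y_1$ moving, or only $z_1$ in the symmetric case. Premise β comes from the induction hypothesis. The other premise may have the clause $D\vee x\vee\bar x$, so (Taut) supplies it.

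The pair $(P,Q)$ is both 0-matched and 1-matched. Resolve its two lines on $x$, with all variables waiting. ∎

**Lemma 3.12.** *Every line with clause $\bar t$ in which $y_i$ and $z_i$ hold equal programs, for all $i\in[c]$, has a short strict derivation.*

*Proof.* If these programs are constants, the line is an axiom. Starting from these $2^c$ lines, apply Lemma 3.11(1) to one coordinate after another, for every choice of constants in the remaining coordinates. ∎

The next lemma is the only place where the clauses of Ψ are used as axioms.

**Lemma 3.13.** *For every $b\in\{0,1\}$ and all programs $Y,Z$, the line $(t\mid E[b,Y],E[1-b,Z]\mid h)$ has a short strict derivation.*

*Proof.* Write $\langle R\rangle$ for the pair $R[b,Y],\,R[1-b,Z]$. Every line $(t\mid\langle0\rangle\mid\cdots)$ is an axiom, because $y_1$ and $z_1$ hold different constants.

We first derive $(t\mid\langle N_j\rangle\mid h)$. Write $A_j=\ell_1\vee\dots\vee\ell_k$, where we fix the order so that universal literals come first. Put $R_k=1$ and $R_{i-1}=⟦\neg\ell_i[h]⟧[0,R_i]$. Then $R_0=N_j$.

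Let $C_i$ consist of $t$ and the existential literals among $\ell_1,\dots,\ell_i$. Let $h^i$ be $h$, except that the universal variables among $\ell_1,\dots,\ell_i$ hold their falsifying constants. We derive $L_i=(C_i\mid\langle R_i\rangle\mid h^i)$ for $i=k,\dots,0$.

The line $L_k$ is an axiom for $A_j$. For the step from $L_i$ to $L_{i-1}$, assume that $\ell_i$ is positive. The negative case is symmetric.

- If $\ell_i=x$ is existential, then $R_{i-1}=x[R_i,0]$. Resolve $L_i$ with $(t\mid\langle0\rangle\mid h^i)$ on $x$, with $y_1$ and $z_1$ moving. The pivot does not occur in $C_{i-1}$.
- If $\ell_i=u$ is universal, then $C_i=\{t\}$ and $R_{i-1}=h_u[R_i,0]$. For each node $p$ of $h_u$, derive the line with clause $t$, the pair $\langle p[R_i,0]\rangle$, the program $p$ for $u$, and $h^i$ elsewhere. For $p=0$ this is $L_i$, and for $p=1$ it is an axiom. Otherwise resolve on the variable queried by $p$, with $u,y_1,z_1$ moving. The line for $p=h_u$ is $L_{i-1}$.

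This gives $L_0=(t\mid\langle N_j\rangle\mid h)$. Lemma 3.11(1), with $P=N_j$, now derives $(t\mid\langle E_j\rangle\mid h)$ from the lines for $\langle E_{j+1}\rangle$ and $\langle N_j\rangle$. Apply this for $j=q,\dots,1$. ∎

We can now assemble the refutation. Let

$$1=P_0\sim_{x_1}P_1\sim_{x_2}\dots\sim_{x_m}P_m=E$$

be the chain of Lemma 3.10, and put $P_{m+1}=E$. Define

$$M_{m+2}=0,\qquad M_k=P_k[\,k\bmod2,\ M_{k+1}]\quad(0\le k\le m+1).$$

These programs have polynomial size. Since $P_0=1$, we have the syntactic equality $M_0=M_1$. For $0\le k\le m$, let

$$\Lambda_k=(t\mid M_k,M_{k+1}\mid h).$$

**Proposition 3.14.** *A pure certificate for Ψ translates into a schematic refutation of $\Psi\wedge\Gamma_1$.*

*Proof.* Lemma 3.13 gives $\Lambda_m$. To derive $\Lambda_{k-1}$, apply Lemma 3.11(2) to $P_{k-1}\sim_{x_k}P_k$. The line for $b=0$ is the axiom $(t\mid(k-1)\bmod2,\ k\bmod2\mid h)$, and the line for $b=1$ is $\Lambda_k$.

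We arrive at $\Lambda_0=(t\mid M_1,M_1\mid h)$. Lemma 3.12 gives $(\bar t\mid M_1,M_1\mid h)$. Resolve on $t$, with all variables waiting. ∎

*Proof of Theorem 3.2.* By Lemma 2.4, a BP-Frege+∀red refutation of Φ gives a pure certificate for $\widehat\Phi$. Proposition 3.14 and Lemma 3.9(2) turn it into an MRes refutation of $(\widehat\Phi\wedge\Gamma_1)^+$. For the converse, apply Lemma 2.5, then Lemma 3.4 twice, and then Lemma 2.4. ∎

### 3.5 The simulation with a fixed gadget

The refutation above fails to be strict only in Lemma 3.11(2). There $x_k$ is queried repeatedly, and (Taut) disposes of the branches on which its value changes. A gadget that shares no variable with Ψ has no copies with which to implement this rule.

We use the remaining universal variables instead. Two identical automata read the answers to the queries of $x_k$, offset by one position. We arrange that a change of value forces their outputs to differ, so that an axiom of $\Gamma_6$ closes the branch. The difficulty is that a constant number of output bits must serve all $m$ steps of the chain.

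**Lemma 3.15.** *For $m\ge0$ and $w\ge1$ one can construct, in time polynomial in $m+w$, a deterministic finite automaton with the following property. It reads $m$ binary words of length $2m+w+1$ in succession and outputs five bits. Let $a^1,\dots,a^m$ be words of length $2m+w+2$, indexed by $-m,\dots,m+w+1$, and suppose that for some $k$ the bits $a^k(0),\dots,a^k(w)$ are not all equal. Then the output on the words with their last bits deleted differs from the output on the words with their first bits deleted.*

*Proof.* Extend the words by zeros to all integer positions. We define a translation-invariant colouring of the positions.

Call $j$ *active in $a^k$* if $a^k(j),\dots,a^k(j+w)$ are not all equal. Its *tag* in $a^k$ is then $(a^k(j),\ \delta\bmod2)$, where $\delta\ge1$ is least with $a^k(j+\delta)\ne a^k(j)$. If $j$ and $j+1$ are both active in $a^k$, their tags differ. Indeed, if $\delta=1$ at $j$ then the bits differ, and otherwise δ drops by one.

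Let $d(j)$ be the least $k$ such that $j$ is active in $a^k$, or ∞ if there is none. If $d(j)=\infty$, put $\chi(j)=\bot$. Otherwise let $\lambda(j)$ and $\rho(j)$ be the largest integers $l,r\ge0$ with

$$d(j-l)<\dots<d(j-1)<d(j)>d(j+1)>\dots>d(j+r).$$

Let $\chi(j)$ consist of the tag of $j$ in $a^{d(j)}$ and the parities of $\lambda(j)$ and $\rho(j)$. There are 17 colours, so five bits suffice.

The hypothesis says that $d(0)<\infty$. Then $\chi(0)\ne\chi(1)$, by the following cases.

- If $d(1)=\infty$, only $\chi(1)$ is ⊥.
- If $d(0)=d(1)$, the tags differ.
- If $d(0)<d(1)<\infty$, then $\lambda(1)=\lambda(0)+1$.
- If $d(0)>d(1)$, then $\rho(0)=\rho(1)+1$.

It remains to compute $\chi(0)$ from the positions $-m,\dots,m+w$ with polynomially many states. On the shifted words, the same automaton then computes $\chi(1)$.

Finite values of $d$ lie in $[m]$, so $\lambda(0),\rho(0)<m$ when they are defined. We may therefore treat positions outside $[-m,m]$ as never active. While reading a word, the automaton keeps its position and the length of the current run of equal bits. So on reading position $j+w$, it knows whether $j$ is active.

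Between words, it stores the largest $j_0\le0$ that has been active so far, if there is one, together with $\lambda(j_0)$. In word $k$ it finds the largest active $j\le0$, if there is one. Suppose that $j>j_0$ or that $j_0$ is undefined. Then $d(j)=k$, and $d(j-1)<k$ holds exactly when $j-1=j_0$. So $\lambda(j)=\lambda(j_0)+1$ if $j-1=j_0$, and $\lambda(j)=0$ otherwise. The automaton replaces its record by $(j,\lambda(j))$. In all other cases the record stays unchanged.

It treats ρ symmetrically, and it records the tag of 0 in the first word in which 0 is active. All this needs a constant number of counters of range $O(m+w)$. ∎

**Proposition 3.16.** *A pure certificate for Ψ translates into a strict schematic refutation of $\Psi\wedge\Gamma_6$.*

*Proof.* Keep $P_k$, $x_k$, $M_k$ and $\Lambda_k$ from Section 3.4. Take the automaton of Lemma 3.15 for $m$ and $w=2\max_k|P_k|$, and put $n=2m+w+2$.

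*Configurations.* Cut a stream of $mn$ bits into words $a^1,\dots,a^m$ and feed it to two copies of the automaton. The first copy skips the last bit of each word, and the second skips the first bit. A *configuration* π records the number $\tau(\pi)$ of bits generated and the states of both copies, after some initial part of a stream. There are polynomially many configurations. Write $\pi b$ for the successor of π on the bit $b$.

A configuration determines programs for $y_2,\dots,y_6$ and $z_2,\dots,z_6$. The program for $y_{i+1}$ continues the run of the first copy, obtains each bit of word $k$ by a new query of $x_k$, and returns the $i$th output bit. The program for $z_{i+1}$ does the same for the second copy. Each program has polynomial size. It depends only on $i$, the state of its copy, and the number of bits that copy has read. We write $\Lambda_k(\pi)$ for $\Lambda_k$ with these ten programs added.

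Suppose the next bit after π belongs to word $k$. Then (Res) with pivot $x_k$ can pass from premises carrying $\pi0$ and $\pi1$ to a conclusion carrying π. The variables of a copy move if it reads this bit and wait if it skips it. Call such a step a *tick*.

Call π *doomed* if every completion of the stream gives the two copies different outputs. Every line with clause $t$ that carries a doomed configuration has a short strict derivation, whatever the other programs are. At the end of the stream such a line is an axiom, and we tick backwards from there with all other variables waiting.

*The induction.* For $k=m,\dots,0$ we derive $\Lambda_k(\pi)$ for all π with $\tau(\pi)=kn$. Lemma 3.13 covers $k=m$.

Suppose the claim holds for some $k\ge1$. Ticking backwards gives $\Lambda_k(\pi)$ whenever $(k-1)n\le\tau(\pi)\le kn$.

For $0\le i\le w$, call π *$(\beta,i)$-steady* if it is reached by a stream that stops at $a^k(i)$ and has $a^k(0)=\dots=a^k(i)=\beta$. If $i<w$, then $\pi\beta$ is $(\beta,i+1)$-steady, and $\pi(1-\beta)$ is doomed by Lemma 3.15.

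Consider a β-matched pair $(p,p')$ for $P_{k-1}\sim_{x_k}P_k$, and a $(\beta,i)$-steady π with $i+|p|+|p'|\le w$. By induction on $|p|+|p'|$, we derive

$$\big(t\ \big|\ p[(k-1)\bmod2,\,M_k],\ \ p'[k\bmod2,\,M_{k+1}]\ \big|\ h\big)\quad\text{carrying }\pi.$$

The cases are those of Lemma 3.11(2).

- In case (c), the line is an axiom or $\Lambda_k(\pi)$.
- In case (b), resolve on $v$. The variables $y_1$ and $z_1$ move, and all others wait.
- In case (a), resolve on $x_k$. The variable $y_1$ moves (or $z_1$, in the symmetric case), and the configuration ticks. Premise β is available by induction, since $i$ grows by one and $|p|+|p'|$ falls by at least one. The other premise carries a doomed configuration.

Every configuration reached just after $a^k(0)$ is $(\beta,0)$-steady for some β, and $(P_{k-1},P_k)$ is β-matched for both values of β. So we have $\Lambda_{k-1}(\pi)$ for all these configurations. Ticking backwards to $\tau(\pi)=(k-1)n$ completes the step.

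There are polynomially many lines in this step. All have clause $t$ and all pivots lie in $X$, so the derivation is strict.

*The last step.* We have derived $\Lambda_0(\pi_0)$ for the initial configuration $\pi_0$. Here $M_0=M_1$, and both copies are in the initial state and have read nothing. So $y_i$ and $z_i$ hold equal programs for all $i\in[6]$. Lemma 3.12 gives the same line with clause $\bar t$, and we resolve on $t$. ∎

*Proof of Theorem 3.3.* Proposition 3.16 and Lemma 3.9(1) turn a pure certificate for Ψ into an MResW refutation of $\Psi\wedge\Gamma^*$. Lemmas 2.5 and 3.4 give the converse. A certificate for $\exists X.\varphi$ is just a proof of ¬φ, and Lemma 2.4 covers $\widehat\Phi$. ∎

## 4 Relations among proof systems

By *padded MRes* we mean the proof system in which a refutation of Φ is an MRes refutation of $\mathrm{pad}(\Phi)$.

**Theorem 4.1.**

1. *Among the proof systems that p-simulate MRes and in which refutations of $\mathrm{pad}(\Phi)$ translate into refutations of Φ, the system BP-Frege+∀red is the weakest.*
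2. *Padded MRes is closed under restrictions of existential variables.*
3. *Padded MRes p-simulates Frege+∀red, MResW and LQU⁺-Res, and hence also LD-QRes and QURes.*

*Proof.* (1) BP-Frege+∀red has both properties by Lemmas 2.4, 2.5 and 3.4, where the variables $\hat u$ are removed by substituting $u$ for them. Every system with both properties p-simulates it by Theorem 3.2.

(2) Substituting constants for existential variables in a certificate gives a certificate for the restricted formula.

(3) By Theorem 3.2 and Lemma 2.5, it remains to simulate LQU⁺-Res in BP-Frege+∀red. In LQU⁺-Res [3], a pivot is an existential or universal variable that occurs unmerged. Any other variable common to both premises either occurs there as the same unmerged literal, or is a universal variable $u$ right of the pivot and becomes the merged literal $u^*$. A universal literal may be deleted from a clause if all existential variables of the clause are to its left.

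We use the phase functions of [2]. Read a literal on a universal $u$ as $u\oplus f$, where $f$ is a program over variables left of $u$. For the literal $u$ take $f=0$, and for $\bar u$ take $f=1$. When a step with pivot $x$ merges literals with programs $f_0$ and $f_1$, taken from the premises containing $x$ and $\bar x$ respectively, give $u^*$ the program $x[f_0,f_1]$. Other literals keep their programs. Each step creates at most one node per universal variable, and the translated resolvent follows from the premises by cases on $x$.

To delete a literal on $u$, remove it and all universal literals to its right, rightmost first, using two reductions each as in Lemma 2.4. Then add the other removed literals back as disjuncts. ∎

In particular, the hard formulas of [6] have polynomial-size MRes refutations after padding. The KBKF-lq and Completion Principle formulas have short QURes refutations (see [6]). QParity and LQParity have short certificates: the universal variable plays the parity program, and one proves in turn that each auxiliary variable equals the corresponding prefix parity.

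The other resolution calculi do not obtain Frege power from the padding.

**Theorem 4.2.** *Let $\mathrm{PHP}_n$ be the existentially quantified pigeonhole CNF. Then $\mathrm{pad}(\mathrm{PHP}_n)$, which has two universal variables, has polynomial-size MRes refutations. It requires size $2^{n^{\Omega(1)}}$ in QRes, QURes, LD-QRes, LQU⁺-Res, ∀Exp+Res, IR and IRM.*

*Proof.* The upper bound follows from Theorem 3.2 and Buss's polynomial-size Frege proofs [11].

The seven calculi are closed under restrictions of existential variables (see [22, Figure 1]). Set $s_1=s_2=s_3=1$. The matrix splits into two parts on disjoint variables: $\mathrm{PHP}_n$ with its copy clauses, and $\Gamma_1$ with its copy clauses.

The premises of a binary inference share a variable, so the derivation of the empty clause uses only one part. By soundness it uses the first. That part has no universal variables and receives no annotations. Identifying each $x'$ with $x$ therefore gives a resolution refutation of $\mathrm{PHP}_n$, which has exponential size [18]. ∎

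Next we show that the number two is optimal.

**Theorem 4.3.** *An MResW refutation of $\exists X\forall u\exists Y.\varphi$ with $n$ lines, where $u$ is a single variable, translates into a ∀Exp+Res refutation with $O(n^2)$ lines.*

*Proof.* For an existential clause $C$, let $C^b$ be $C$ with each $y\in Y$ renamed to $y^b$. A ∀Exp+Res refutation is a resolution refutation of the clauses $C^b$ with $b\in\{0,1\}$ and $C\in\varphi|_{u=b}$. We use weakening, which can be eliminated afterwards.

If a line with clause $C$ has a trivial map, its derivation uses only clauses without $u$. So both $C^0$ and $C^1$ can be derived.

Now consider ordered pairs of lines $L,K$ with isomorphic maps and clauses $C,D$. We derive $C^0\vee D^1$ in $O(1)$ steps per pair, by induction on the sum of their positions. Trivial maps are already covered.

Suppose $L$ is obtained by clause weakening, or by resolution without merging. Each premise has a map that is trivial or isomorphic to that of $K$. So $B^0\vee D^1$ is available for each premise clause $B$, and we repeat the inference. The same argument applies to $K$.

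Otherwise both lines create their maps, and there are two cases.

- Both maps are the constant $b$, created by an axiom or by strategy weakening. If $b=0$, then $C^0$ is an expansion clause or is already derived. If $b=1$, the same holds for $D^1$.
- Both lines are merges. By isomorphism they have the same pivot $x\in X$. Their premises containing $x$ have isomorphic maps, and so do their premises containing $\bar x$. Resolve the clauses for these two pairs on $x$.

Pairing the last line with itself gives the empty clause. ∎

Consequently, if $\Gamma_1$ in the padding is replaced by any true QBF with one universal variable, the padded pigeonhole principle stays hard. In the expansion, set each $s_i$ to 1, identify copies with originals, and substitute a model of the gadget. What remains is a resolution refutation of $\mathrm{PHP}_n$.

A QBF system has *feasible interpolation* [9] if every refutation of $\exists\vec p\,Q\vec q\,Q'\vec r.\,A(\vec p,\vec q)\wedge B(\vec p,\vec r)$ yields a circuit, of size polynomial in the refutation, that on input $\vec p$ names a false formula among $Q\vec q.A$ and $Q'\vec r.B$.

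**Theorem 4.4.** *MRes does not have feasible interpolation, even for formulas with two universal variables, unless Blum integers can be factored by polynomial-size circuits.*

*Proof.* Bonet, Pitassi and Raz [10] show that feasible interpolation for Frege yields such factoring circuits. So consider a Frege refutation of $A(\vec p,\vec q)\wedge B(\vec p,\vec r)$. By adding private Tseitin variables, we may assume that $A$ and $B$ are CNFs. Theorem 3.2 gives a short MRes refutation of the padded existential closure.

This QBF has the required form. The shared variables are $s_1,s_2,s_3,\vec p,\vec p\,'$. One side has the private variables $\vec q,\vec q\,'$, and the other has $\vec r,\vec r\,',y_1,z_1,t,t'$. No added clause mentions private variables of both sides.

When $s_1=s_2=s_3=1$ and $\vec p\,'=\vec p$, the two sides are equivalent to $\exists\vec q.A$ and $\exists\vec r.B$. So an interpolation circuit for the padded formula gives one for the Frege refutation. ∎

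Finally, padded MRes satisfies the kind of dichotomy known for QBF Frege systems [7].

**Theorem 4.5.** *Padded MRes is polynomially bounded if and only if PSPACE ⊆ L/poly and BP-Frege is polynomially bounded.*

*Proof.* By Theorem 3.2 and Lemma 2.4, padded MRes is polynomially bounded exactly when all false QBFs have polynomial-size certificates. Recall that L/poly is the class of languages with polynomial-size branching programs.

Suppose such certificates exist. For a language in PSPACE with $n$th slice $f_n$, there is a polynomial-size false QBF $\exists X\forall u\,Q.\varphi$ in which $Q.\varphi$ expresses $u\ne f_n(X)$. In any certificate, $h_u$ computes $f_n$. Hence PSPACE ⊆ L/poly.

For a tautology $F$, let φ be the Tseitin encoding of ¬F, with a variable for each subformula and each program node. A certificate for its existential closure is a proof of ¬φ. Substituting the corresponding programs for the Tseitin variables gives a polynomial-size proof of $F$.

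Conversely, a winning move for the universal player can be computed in polynomial space from the QBF and the preceding moves. If PSPACE ⊆ L/poly, every false QBF therefore has a winning strategy given by polynomial-size programs. The formula of Definition 2.3 is then a tautology of polynomial size. If BP-Frege is polynomially bounded, it has a polynomial-size proof. ∎

## 5 Conclusions and Future Work

Merge maps were introduced to record countermodels and to license additional resolution steps. We have shown that they can also carry arbitrary Frege reasoning about branching programs, and nothing stronger. Two universal variables and some bookkeeping clauses give access to all of this power. With weakening, one fixed true QBF suffices for propositional inputs. The lower bounds of [6] thus measure how far a particular encoding prevents MRes from using its merge maps.

We mention three questions.

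1. The gadget $\Gamma^*$ has twelve universal variables, and Theorem 4.3 shows that one is too few. Do two suffice for a fixed gadget on disjoint variables?
2. Padded MRes is closed under restrictions, but this does not answer the question of Mahajan and Sood [22] for unpadded MResW. A test case is whether the single unit clause used in Lemma 3.9(1) can shorten MResW refutations superpolynomially.
3. Our refutations are highly irregular, and they build strategies for variables that are irrelevant to the truth of the formula. Can a solver exploit a useful part of this power?

## References

1. V. Balabanov and J.-H. R. Jiang. Unified QBF certification and its applications. *Formal Methods in System Design* 41(1), 2012.
2. V. Balabanov, J.-H. R. Jiang, M. Janota, and M. Widl. Efficient extraction of QBF (counter)models from long-distance resolution proofs. *AAAI*, 2015.
3. V. Balabanov, M. Widl, and J.-H. R. Jiang. QBF resolution systems and their proof complexities. *SAT*, 2014.
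4. J. A. Bergstra and A. Ponse. Proposition algebra. *ACM Trans. Comput. Logic* 12(3), 2011.
5. O. Beyersdorff, J. Blinkhorn, and M. Mahajan. Building strategies into QBF proofs. *J. Automated Reasoning* 65, 2021.
6. O. Beyersdorff, J. Blinkhorn, M. Mahajan, T. Peitl, and G. Sood. Hard QBFs for Merge Resolution. *FSTTCS*, 2020. Full version arXiv:2012.06779.
7. O. Beyersdorff, I. Bonacina, L. Chew, and J. Pich. Frege systems for quantified Boolean logic. *J. ACM* 67(2), 2020.
8. O. Beyersdorff, L. Chew, and M. Janota. New resolution-based QBF calculi and their proof complexity. *ACM Trans. Comput. Theory* 11(4), 2019.
9. O. Beyersdorff, L. Chew, M. Mahajan, and A. Shukla. Feasible interpolation for QBF resolution calculi. *Logical Methods in Computer Science* 13(2), 2017.
10. M. L. Bonet, T. Pitassi, and R. Raz. On interpolation and automatization for Frege systems. *SIAM J. Comput.* 29(6), 2000.
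11. S. Buss. Polynomial size proofs of the propositional pigeonhole principle. *J. Symbolic Logic* 52(4), 1987.
12. S. Buss, A. Das, and A. Knop. Proof complexity of systems of (non-deterministic) decision trees and branching programs. *CSL*, 2020. arXiv:1910.08503.
13. S. Buss and E. Yolcu. Regular resolution effectively simulates resolution. *Information Processing Letters*, 2024.
14. S. Chede and A. Shukla. Extending Merge Resolution to a family of proof systems. *STACS*, 2023. arXiv:2112.11044.
15. L. Chew and F. Slivovsky. Towards uniform certification in QBF. *Logical Methods in Computer Science* 20(1), 2024.
16. R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70(1), 1986.
17. A. Das and A. Delkos. Prover-Adversary games for systems over (non-deterministic) branching programs. arXiv:2508.16014, 2025.
18. A. Haken. The intractability of resolution. *Theoretical Computer Science* 39, 1985.
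19. M. Janota and J. Marques-Silva. Expansion-based QBF solving versus Q-resolution. *Theoretical Computer Science* 577, 2015.
20. H. Kleine Büning, M. Karpinski, and A. Flögel. Resolution for quantified Boolean formulas. *Information and Computation* 117(1), 1995.
21. N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21(1), 1992.
22. M. Mahajan and G. Sood. QBF Merge Resolution is powerful but unnatural. *Logical Methods in Computer Science* 20(3), 2024.
23. T. Pitassi and R. Santhanam. Effectively polynomial simulations. *ICS*, 2010.
24. A. L. Rosenberg. On multi-head finite automata. *IBM J. Research and Development* 10(5), 1966.
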